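\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[width=16cm, height=22cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Sch}{\mathsf{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\fp}{\operatorname{f.p.}}

\title{The Trace and the Mass of GJMS Operators\\ of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

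\begin{document}
\maketitle

\begin{abstract}
\noindent Let $L_g$ be the GJMS operator of order $n-2k$, $k\geq1$, on a closed manifold of even dimension $n$. We show that the infimum of $(-1)^k\Tr_\zeta(L_g^{-1})$ over conformal metrics of fixed volume never exceeds the value on the standard sphere, whatever the kernel of $L_g$. For $k=1$, strict inequality implies that the infimum is attained, again for any kernel. For $k=2$, we prove the sharp inequality on the sphere and obtain strict inequality on every manifold that is not locally conformally flat. Strict inequality yields a smooth minimizer if $n=6$ and $L_g$ is invertible, but it fails to do so in every even dimension $n\geq12$.
\end{abstract}

\section{Introduction}

Let $(X,g)$ be a closed Riemannian manifold of even dimension $n$, and let $L_g=\Delta_g^m+\text{lower order}$ be its GJMS operator of order $2m$ \cite{GJMS}, where $\Delta_g\geq0$. Throughout, we write
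\[
 n=2m+2k,\qquad m,k\geq1 .
\]
The local zeta function $\zeta_{L_g}(s,x)$, formed with the non-zero eigenvalues, has at most a simple pole at $s=1$. Its finite part there is the \emph{mass} $\m_g(x)$, and we denote its residue by $\rho_g(x)$. The zeta-regularized trace $\Tr_\zeta(L_g^{-1})$ is the integral of the mass. With $\omega_n$ the volume of the standard sphere $(S^n,g_{\mathrm{std}})$, set
\[
 \mu=\inf\bigl\{(-1)^k\Tr_\zeta(L_{\hat g}^{-1}) : \hat g\in[g],\ \mathrm{vol}(X,\hat g)=\omega_n\bigr\},\qquad
 \mu_*=(-1)^k\Tr_\zeta(L_{g_{\mathrm{std}}}^{-1}).
\]

Ludewig \cite[Thm.~A]{Lu} proved that if $k=1$ and $\ker L_g=0$, then $\mu\leq\mu_*$, and that on a connected manifold strict inequality implies the existence of an extremal metric of constant mass. Okikiolu \cite{Ok} had earlier treated the critical operator, $k=0$. Ludewig raised the question of analogues for $k\geq2$ and expected the direction of the inequality to alternate. Our first result proves the alternating inequality for all orders and removes the hypothesis on the kernel.

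\begin{theoremA}
For all $m,k\geq1$ and every closed $(X,g)$ of dimension $2m+2k$, we have
\begin{equation}\label{Main}
 \mu\leq\mu_*,
\end{equation}
while the supremum of $(-1)^k\Tr_\zeta(L_{\hat g}^{-1})$ over the same metrics is $+\infty$. The inequality is strict if $(-1)^k\rho_g>0$ at some point, in particular if $k=2$ and $g$ is not locally conformally flat. If $k=1$, $X$ is connected and \eqref{Main} is strict, then $\mu$ is attained by a smooth metric of constant mass.
\end{theoremA}

For $k=2$, we compute the trace explicitly. Let $\Sch$ be the Schouten tensor, $\J=\mathrm{scal}/(2n-2)$ its trace, and
\[
 a_m=c_m(3m^2+15m+10),\quad b_m=2c_m(m+1)(m^2-5),\quad c_m=\frac{m^2}{15(4\pi)^{n/2}(m+3)!}.
\]

\begin{theoremB}
Let $k=2$. Every metric $\hat g\in[g_{\mathrm{std}}]$ of volume $\omega_n$ satisfies
\[
 \Tr_\zeta(L_{\hat g}^{-1})=\int_{S^n}\bigl(a_m\J^2+b_m|\Sch|^2\bigr)\,\dd V_{\hat g}\ \geq\ \mu_*=\frac{m^2(4m^2+10m+5)}{15\,(n-1)!},
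\]
with equality exactly for round metrics. Moreover, $\mu>-\infty$ on every closed manifold.
\end{theoremB}

This should be compared with Morpurgo's inequalities on the sphere \cite{Mo}, which concern the zeta function and its regularization between the first two poles. For $k=2$, the point $s=1$ lies beyond these poles.

Whether the existence statement of \cite{Lu} carries over to $k=2$ turns out to depend on the dimension.

\begin{theoremC}
Let $X$ be connected, $n=6$, and let $L_g$ be the Yamabe operator. Suppose that $\ker L_g=0$. If \eqref{Main} is strict, then $\mu$ is attained by a smooth metric, for which $\m+\rho$ is constant. In particular, a smooth minimizer exists whenever $g$ is not locally conformally flat.
\end{theoremC}

\begin{theoremD}
Let $k=2$. For every even $n\geq12$, there is a metric $g$ on $S^1\times S^{n-1}$ with $\ker L_g=0$ and $-\infty<\mu<\mu_*$ such that no smooth metric attains $\mu$.
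\end{theoremD}

Thus the inequality of \cite{Lu} extends to all orders, but the existence statement does not. The new phenomenon is caused by the residue $\rho_g$. It makes the trace inhomogeneous under scaling, so that a minimizing sequence may lose part of its volume in a bubble even when \eqref{Main} is strict. We leave open the existence of minimizers for $k=2$, $n\in\{8,10\}$. For $k\geq3$, we decide neither their existence nor the finiteness of $\mu$.

\medskip

Section~2 describes the trace under a conformal change. Section~3 constructs test functions, and Section~4 completes the proof of Thm.~A. Thms.~B, C and D are proved in Sections~5, 6 and 7.

\section{The Trace under a Conformal Change}

Integrals are taken with respect to $g$ unless indicated otherwise. Write $L=L_g$, and let $L^{-1}$ be its inverse, extended by zero on $\ker L$. For a smooth function $w=u^2=e^\phi$ with $u>0$, put
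\[
 g_w=w^{1/m}g,\qquad T_g(w)=\Tr_\zeta(L_{g_w}^{-1}),\qquad p=\frac{n}{2m}.
\]
The volume of $g_w$ is $\int w^p$. With $(e_i)$ an orthonormal basis of $u\ker L\subset L^2$, define
\begin{equation}\label{DefK}
 K(w)=\sum_i\langle ue_i,L^{-1}(ue_i)\rangle=\tr(M^{-1}N).
\end{equation}
Here $M_{ij}=\int w\psi_i\psi_j$ and $N_{ij}=\langle w\psi_i,L^{-1}(w\psi_j)\rangle$ for a basis $(\psi_i)$ of $\ker L$. The embedding $L^{2n/(n+2m)}\subset H^{-m}$ and H\"older's inequality give $|K(w)|\leq C\|w\|_p$.

\begin{proposition}\label{PropChange}
We have
\begin{equation}\label{Change}
 T_g(w)=\int w\bigl(\m_g+\rho_g\phi+\mathcal A_g(\phi)\bigr)-K(w).
\end{equation}
Here $\mathcal A_g(\phi)$ is a universal linear combination of complete contractions of covariant derivatives of $d\phi$ and of the curvature. Each term involves $d\phi$ and contains $2k$ derivatives in total, the curvature counting as two.
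\end{proposition}

\begin{proof}
For a classical pseudodifferential operator $B$, put $\tr^Q(B)=\fp_{z=0}\Tr(BQ^{-z})$. We use the trace defect formula \cite{KV,Gr}: if $Q,Q_0$ are classical elliptic operators of order $2m$ with positive spectrum and positive principal symbol, then
\[
 \tr^Q(B)-\tr^{Q_0}(B)=-\tfrac1{2m}\res\bigl(B(\log Q-\log Q_0)\bigr).
\]
By conformal covariance, $L_{g_w}$ is unitarily equivalent to $A=u^{-1}Lu^{-1}$ on $L^2(X,g)$. If $\Pi$ is the projection onto $\ker A=u\ker L$, then $A^{-1}=(1-\Pi)uL^{-1}u(1-\Pi)$. Take $Q=u(|A|+\Pi)u^{-1}$, and let $Q_0$ be the same operator for $w=1$. Then
\[
 T_g(w)=\tr^Q(wL^{-1})-K(w),\qquad \tr^{Q_0}(wL^{-1})=\int w\,\m_g .
\]
The homogeneous symbols of $\log Q-\log Q_0$ are local expressions in $g$ and $\phi$. The leading one is $-\phi$, and the others are polynomial in the derivatives of $\phi$. The residue density of $L^{-1}$ is $2m\rho_g$. Hence the defect is $\int w(\rho_g\phi+\mathcal A_g(\phi))$, where $\mathcal A_g(\phi)$ is natural, has $2k$ derivatives and vanishes for constant $\phi$. Weyl's invariant theory gives the stated form.
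\end{proof}

In particular,
\begin{equation}\label{Scaling}
 T_g(\lambda w)=\lambda T_g(w)+\lambda\log\lambda\int\rho_gw .
\end{equation}
The usual variation formula $\dot\zeta(s)=s\int\dot\phi\,\zeta(s,x)\,\dd V_{g_w}$ shows that the first variation of $T_g$ is $\int\dot\phi\,(\m+\rho)_{g_w}\dd V_{g_w}$. So $\m+\rho$ is constant at every critical metric of fixed volume.

The function $\rho_g$ is a local conformal invariant of weight $-2k$ \cite{PR,Po}. It therefore vanishes for $k=1$ and is a multiple of the squared norm of the Weyl tensor for $k=2$. On Ricci-flat manifolds $L=\Delta^m$, and the second heat coefficient of $\Delta$ gives
\begin{equation}\label{Rho}
 \rho_g=\frac{|W_g|^2}{180\,m!\,(4\pi)^{n/2}}\qquad(k=2).
\end{equation}

For the flat metric $\delta$, write $E(w)=\int w\,\mathcal A_\delta(\phi)\,\dd x$. The alternating sign comes from the following computation, in which $(a)_k=a(a+1)\cdots(a+k-1)$.

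\begin{proposition}\label{PropQuadratic}
The part of $E(e^\phi)$ that is quadratic in $\phi$ equals $(-1)^k\gamma\int\phi\,\Delta^k\phi$, where
\[
 \gamma=\frac{\omega_{n-1}}{4m(2\pi)^n}\,\frac{\mathbb E\,|(a)_k|^2}{k!\,(n/2)_k}>0,\qquad a=\frac{m(1+i\tau)}2,
\]
and $\mathbb E$ is the mean with respect to $\frac\pi4\cosh^{-2}(\pi\tau/2)\,\dd\tau$ on $\R$.
\end{proposition}

\begin{proof}
The form of the quadratic part follows from invariance and homogeneity. To find $\gamma$, work on $\R^n/2\pi\mathbb Z^n$ with $w=1+t\sqrt2\cos x_1$. The operator $Q_0$ has eigenvalues $\lambda_\xi=|\xi|^{2m}$ for $\xi\in\mathbb Z^n\setminus0$, and $\lambda_0=1$. The proof of Prop.~\ref{PropChange}, applied to $Q_0$, shows that $\fp_{s=1}\Tr(Q_0^{-1/2}wQ_0^{-1/2})^s$ differs from $E(w)$ by a term linear in $w$. Put $\eta=\xi+(1,0,\dots,0)$. Second order perturbation theory gives
\[
 \frac{\dd^2}{\dd t^2}\Big|_{t=0}\Tr(Q_0^{-1/2}wQ_0^{-1/2})^s=s(s-1)\sum_\xi\varsigma_s(\xi),\qquad
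 \varsigma_s=\int_0^1\bigl(\theta\lambda_\xi+(1-\theta)\lambda_\eta\bigr)^{-s}\dd\theta,
\]
first for large $\operatorname{Re}s$ and then by continuation. At $s=1$, the sum has residue $\omega_{n-1}/2m$ times the spherical mean of the component of degree $-n$ of $\varsigma_1$. Since $\mathbb E\,e^{i\tau x}=x/\sinh x$, we have for large $\xi$
\[
 \varsigma_1=\frac{\log\lambda_\xi-\log\lambda_\eta}{\lambda_\xi-\lambda_\eta}=\mathbb E\,|\xi|^{-2\bar a}|\eta|^{-2a}.
\]
The mean of $|\xi+y|^{-2a}$ over $|\xi|=1$ is a power series in $|y|^2$. Applying $\Delta_y^k$ at $y=0$ shows that the coefficient of $|y|^{2k}$ is $(a)_k(a+1-\frac n2)_k/\bigl(k!\,(\frac n2)_k\bigr)$. Finally, $a+\bar a=m$ gives $(a+1-\frac n2)_k=(-1)^k(\bar a)_k$. The second derivative of $E$ is $2(-1)^k\gamma(2\pi)^n$, and the formula follows.
\end{proof}

From $\mathbb E\tau^2=\frac13$ and $\mathbb E\tau^4=\frac7{15}$, we obtain\footnote{The constant for $k=1$ is twice the constant $c_n$ printed in \cite{Lu}. It agrees with the value $\zeta(1)=-\frac19$ for the Yamabe operator on $S^4$.}
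\begin{equation}\label{Gamma}
 4\gamma=\frac{n-2}{3(4\pi)^{n/2}(n/2)!}\quad(k=1),\qquad 4m^2\gamma=c_m\,m(2m^2+5m+5)=a_m+b_m\quad(k=2).
\end{equation}

\section{A Test Function Estimate}

Let $\beta=(2/(1+|x|^2))^{2m}$, so that $\beta^{1/m}\delta$ is the standard metric in stereographic coordinates. For a function $f$ on $\R^n$, put $f_\alpha(x)=\alpha^{-2m}f(x/\alpha)$.

\begin{lemma}\label{LemmaBubble}
If $f^{1/m}\delta$ extends to a smooth metric on $S^n$, then the trace of this metric is $E(f)$. Moreover, if $w>0$ is smooth on $X$ and $\int w^p\leq\omega_n$, then
\begin{equation}\label{Split}
 \mu\leq(-1)^kT_g(w)+\mu_*\Bigl(1-\frac1{\omega_n}\int w^p\Bigr)^{1/p}.
\end{equation}
\end{lemma}

\begin{proof}
Choose normal coordinates at a point of $X$, with radius function $r$, and a cutoff $\eta$ equal to one near that point. For $\lambda>0$, set $w^\alpha=w+\lambda\eta f_\alpha$. We have $f_\alpha\asymp\alpha^{2m}(\alpha+r)^{-4m}$ and $|\nabla^j\log w^\alpha|\leq C_j(\alpha+r)^{-j}$ for $j\geq1$. Hence
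\[
 |w^\alpha\mathcal A_g(\log w^\alpha)|\leq C\bigl(1+\alpha^{2m}(\alpha+r)^{-4m}\bigr)(\alpha+r)^{-2k}.
\]
The integral of this over $R\alpha<r<1/R$ is $O(R^{-2m})$, uniformly in $\alpha$. On $r>1/R$, $w^\alpha$ converges smoothly to $w$ as $\alpha\to0$. On $r<R\alpha$, after rescaling, $w^\alpha$ and $g$ converge smoothly to $\lambda f$ and $\delta$. Also $w^\alpha\to w$ in $L^t$ for every $t<p$. Since $2n/(n+2m)<p$, this gives convergence of $K$ and of the remaining terms in \eqref{Change}. Therefore
\[
 T_g(w^\alpha)\to T_g(w)+\lambda E(f),\qquad \int(w^\alpha)^p\to\int w^p+\lambda^p\int_{\R^n}f^p .
\]
The same argument on the standard sphere, applied to the conformal factors $f_\alpha/\beta$, shows that their traces tend to $E(f)$. These metrics are all isometric, which proves the first claim. In particular, $(-1)^kE(\beta)=\mu_*$. For \eqref{Split}, take $f=\beta$, choose $\lambda$ so that the limiting volume is $\omega_n$, and normalize with \eqref{Scaling}.
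\end{proof}

\begin{proof}[Proof of Thm.~A, except for the last sentence]
Apply \eqref{Split} to $\varepsilon w$. By \eqref{Scaling},
\[
 \mu\leq\mu_*+(-1)^k\varepsilon\log\varepsilon\int\rho_gw+O(\varepsilon).
\]
Letting $\varepsilon\to0$ proves \eqref{Main}. If $(-1)^k\rho_g>0$ somewhere, we can choose $w$ with $(-1)^k\int\rho_gw>0$, and the inequality is strict. For $k=2$, use \eqref{Rho}.

Next, scale $g$ to volume $\omega_n$ and take $\phi=N^{-1/2}\eta\cos(Nx_1)$. By Prop.~\ref{PropQuadratic}, the quadratic part of $(-1)^k\int w\mathcal A_g(\phi)$ is at least $cN^{2k-1}$ for large $N$. The higher order part is $O(N^{2k-3/2})$. The linear part is bounded after integration by parts, and so are the other terms in \eqref{Change}. The volume tends to $\omega_n$, so the supremum is $+\infty$.
\end{proof}

\section{The Subcritical Operator with Kernel}

Let $k=1$, $c=4\gamma$ and $2^*=2n/(n-2)$. By Props.~\ref{PropChange} and \ref{PropQuadratic},
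\[
 -T_g(u^2)=F(u):=c\|du\|_2^2-\int\m_gu^2+K(u^2).
\]
The first expression in \eqref{DefK} defines $K(u^2)$ for every $u\in H^1$. The difficulty is that the dimension of $u\ker L$ may drop when $u$ vanishes on a large set.

\begin{lemma}\label{LemmaK}
We have $K(u^2)\geq-C\|u\|_2^2$, and $u\mapsto K(u^2)$ is lower semicontinuous along weakly convergent sequences in $H^1$. For smooth $\chi$,
\[
 K\bigl((u+t\chi)^2\bigr)=K(u^2)+2t\int Vu\chi+O(t^2),\qquad V=2\sum_i\psi_iL^{-1}(u^2\psi_i)-\sum_{i,j}N_{ij}\psi_i\psi_j,
\]
where the $\psi_i\in\ker L$ are such that $(u\psi_i)$ is an orthonormal basis of $u\ker L$.
\end{lemma}

\begin{proof}
Only finitely many eigenvalues of $L$ are negative. Hence the form $\langle f,L^{-1}f\rangle$ is bounded below by $-C\|f\|_1^2$, and by Fatou's lemma it is lower semicontinuous under $L^1$ convergence. The first claim follows.

Let $\mathcal N=\{\psi\in\ker L:u\psi=0\}$ and $\tilde u=u+h$. Let $P$ be the projection onto $\tilde u\mathcal N$, a space of functions supported in $\{u=0\}$. Its orthogonal complement in $\tilde u\ker L$ is spanned by $f_i=\tilde u\psi_i-P(h\psi_i)$, and
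\[
 \langle f_i,f_j\rangle=\int\tilde u^2\psi_i\psi_j+O(\|h\|_2^2),\qquad \tilde uf_i=\tilde u^2\psi_i-hP(h\psi_i),\qquad \tilde ue=he\quad(e\in\tilde u\mathcal N).
\]
If $h\to0$ in $L^2$, the Gram matrix tends to the identity. In $L^1$, we have $\tilde uf_i\to u^2\psi_i$, and $\tilde ue\to0$ for unit vectors $e\in\tilde u\mathcal N$. This proves semicontinuity. If $h=t\chi$, the same formulas give $K(\tilde u^2)=\tr(M^{-1}N)+O(t^2)$, with $M,N$ formed from $\tilde u^2$ and the $\psi_i$ alone. Differentiating gives the last claim.
\end{proof}

\begin{proof}[End of the proof of Thm.~A]
Let $\mathcal S$ be the sharp constant in $\|du\|_2^2\geq\mathcal S\|u\|_{2^*}^2$ on $\R^n$, for which $\sqrt\beta$ is extremal. Lemma~\ref{LemmaBubble} gives $\mu_*=c\,\mathcal S\,\omega_n^{1/p}$. So $\mu<\mu_*$ implies that the infimum $\nu$ of $F$ over $\{u\in H^1:\|u\|_{2^*}=1\}$ is less than $c\,\mathcal S$.

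By Lemma~\ref{LemmaK}, a minimizing sequence is bounded in $H^1$. Let $u$ be a weak limit and $\theta=\int|u|^{2^*}$. The Brezis--Lieb lemma, Aubin's Sobolev inequality (see \cite{LP}) and Lemma~\ref{LemmaK} give
\[
 \nu\geq F(u)+c\,\mathcal S(1-\theta)^{1/p}\geq\nu\,\theta^{1/p}+c\,\mathcal S(1-\theta)^{1/p}.
\]
Since $1-\theta^{1/p}\leq(1-\theta)^{1/p}$, this forces $\theta=1$. Thus $u$ is a minimizer, and we may assume $u\geq0$. It solves
\[
 c\Delta u+(V-\m_g)u=\nu u^{2^*-1}.
\]
As $u^2\in L^{n/2m}$, we have $V\in W^{2m,n/2m}\subset L^t$ for all $t<\infty$. The Brezis--Kato argument gives $u\in L^t$ for all $t<\infty$, so $V$ and $u$ are continuous. The strong maximum principle gives $u>0$, and a bootstrap gives smoothness. The resulting metric is critical and $\rho=0$, so its mass is constant.
\end{proof}

\section{The Operator of Order $n-4$}

From now on, $k=2$. We write $\sigma=-\Delta\phi$ and $q=|d\phi|^2$, and put
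\[
 \mathcal C(\hat g)=\int_X\bigl(a_m\J^2+b_m|\Sch|^2\bigr)_{\hat g}\,\dd V_{\hat g}.
\]
For $g_w=e^{2\varphi}g$, that is $\varphi=\phi/2m$, we have
\begin{equation}\label{Schouten}
 \Sch_{g_w}=\Sch_g-\nabla^2\varphi+d\varphi\otimes d\varphi-\tfrac12|d\varphi|^2g .
\end{equation}
Together with $\operatorname{div}\Sch=d\J$, this shows that the first variation of $\mathcal C(g_w)$ is
\begin{equation}\label{VarC}
 \int\dot\phi\,\Bigl(\frac{a_m+b_m}m\Delta\J+a_m\J^2+b_m|\Sch|^2\Bigr)_{g_w}\dd V_{g_w}.
\end{equation}

\begin{proposition}\label{PropFour}
There is a function $\n_g$, differing from $\m_g$ by a local invariant, such that
\begin{equation}\label{Four}
 T_g(w)=\mathcal C(g_w)+\int w(\n_g+\rho_g\log w)-K(w).
\end{equation}
On $S^n$, the trace of every $\hat g\in[g_{\mathrm{std}}]$ equals $\mathcal C(\hat g)$.
\end{proposition}

\begin{proof}
We first compute $\mu_*$. Put $y=m+\frac12$. On the standard sphere, the eigenvalues are $\lambda=\prod_{j=1}^m(x^2-(j-\frac12)^2)$ with $x=y+1,y+2,\dots$, and their multiplicities are $2\lambda x(x^2-y^2)/(n-1)!$. Expanding $\lambda^{1-s}$ in powers of $x$ expresses the zeta function through Hurwitz zeta functions. With the Bernoulli polynomials $\mathsf B_j$, we get
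\[
 \frac{(n-1)!}2\mu_*=-\frac{\mathsf B_4(y)}4+\frac{y^2\mathsf B_2(y)}2+\frac1{2m}\Bigl(\frac{\mathsf B_5(y)}{10}-\frac{y^2\mathsf B_3(y)}3\Bigr)=\frac{m^2(4m^2+10m+5)}{30}.
\]
On the other hand,
\begin{equation}\label{RoundValue}
 a_m+\frac{b_m}n=c_m\frac{(m+3)(4m^2+10m+5)}{m+2},
\end{equation}
and $\omega_n\omega_{n-1}=2(2\pi)^n/(n-1)!$. Hence $\mathcal C(g_{\mathrm{std}})=(a_m+b_m/n)\frac{n^2}4\omega_n=\mu_*$.

The Weyl tensor has no non-zero contraction with $\nabla^2\phi$ or $d\phi\otimes d\phi$. So integration by parts and Bochner's formula bring $\int w\mathcal A_g(\phi)-\mathcal C(g_w)$ into the form
\[
 \int w\bigl(d_1\sigma^2+d_2\sigma q+d_3q^2+d_4\Sch_g(d\phi,d\phi)+d_5\J_gq+I_g\bigr),
\]
with universal constants $d_i$ and a local invariant $I_g$. We show that all $d_i$ vanish.

By \eqref{Gamma}, $d_1=0$. On $\R^n$, Lemma~\ref{LemmaBubble} and \eqref{VarC} show that $E$ and $\mathcal C$ have the same first variation at $\beta$, namely $\frac{\mu_*}{\omega_n}\int\dot\phi\,\beta^p$. So the Euler--Lagrange expression of $\int w(d_2\sigma q+d_3q^2)$ vanishes at $w=\beta$. At the origin, this expression is $2d_2(|\nabla^2\phi|^2-\sigma^2)$, and $\nabla^2\phi$ is a non-zero multiple of $\delta$. Thus $d_2=0$. Pairing the expression with $\beta$ then gives $d_3=0$.

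Lemma~\ref{LemmaBubble} now yields the claim on $S^n$; the decay $f=O(|x|^{-4m})$ excludes boundary terms. Comparing with \eqref{Change} for any $g\in[g_{\mathrm{std}}]$, we see that $\int w(d_4\Sch_g(d\phi,d\phi)+d_5\J_gq)$ is linear in $w$. Hence $d_4\Sch_g+d_5\J_gg=0$. By \eqref{Schouten}, $\Sch_g$ is arbitrary at a given point, so $d_4=d_5=0$.
\end{proof}

\begin{proof}[Proof of Thm.~B]
We split the functional as Branson, Chang and Yang \cite{BCY} do for the determinant on $S^4$. Let $\hat g\in[g_{\mathrm{std}}]$ have volume $\omega_n$. The sharp Sobolev inequality gives $\int\J\,\dd V_{\hat g}\geq\frac n2\omega_n$, with equality only for round metrics \cite{LP}. Hence $\int\J^2\dd V_{\hat g}\geq\frac{n^2}4\omega_n$, with the same equality case. For $m\geq3$, we have $b_m>0$, and $|\Sch|^2\geq\J^2/n$ finishes the proof of the inequality. For $m=1,2$, write
\begin{equation}\label{Decomp}
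 a_m\J^2+b_m|\Sch|^2=\frac{|b_m|}2\Bigl(\frac n2\J^2-2|\Sch|^2\Bigr)+\Bigl(a_m-\frac{n|b_m|}4\Bigr)\J^2 .
\end{equation}
The last coefficient is $4c_1$ or $40c_2$, hence positive. The integral of the first bracket is $\frac2{n-4}\int uP_gu$, where $P_g$ is the Paneitz operator and $\hat g=u^{4/(n-4)}g$. By the sharp fourth order Sobolev inequality \cite{Be}, round metrics minimize it at fixed volume.

On a general manifold, $P_g$ is bounded below and $\rho_g\geq0$. So every term in \eqref{Four} is bounded below at fixed volume.
\end{proof}

\section{Minimizers in Dimension Six}

Assume the hypotheses of Thm.~C, including $\mu<\mu_*$. Put $\F=90(4\pi)^3T_g$, and multiply $\mu$, $\mu_*$ and $\rho_g$ by the same constant. By \eqref{Four} and \eqref{Decomp},
\begin{align*}
 \F(w)&=\int e(w)+w\bigl(\mathcal R(d\phi,d\phi)+V+\rho_g\phi\bigr),\\
 e(w)&=2(\Delta u)^2+\Bigl(\Delta u-\frac{|du|^2}u\Bigr)^2=2(\Delta u)^2+\frac{(\Delta w)^2}{4w}=w\Bigl(\frac34\sigma^2+\sigma q+\frac38q^2\Bigr),
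\end{align*}
with a smooth symmetric tensor $\mathcal R$ and a smooth function $V$.

We extend $\F$ to the set $\mathcal H$ of all $w=u^2$ with $0\leq u\in H^2$ and $|du|^2/u\in L^2$, where the quotient is zero on $\{u=0\}$. This does not change the infimum. Indeed, the smooth positive functions $u_t=e^{-t\Delta}u+t$ satisfy $|du_t|^2/u_t\leq Ce^{-t\Delta}(|du|^2/u)$, by the gradient estimate for the heat flow and Cauchy--Schwarz. So $\F(u_t^2)\to\F(u^2)$ by dominated convergence.

\begin{lemma}\label{LemmaCompact}
Every minimizing sequence in $\mathcal H$ of volume $\omega_6$ is precompact in $L^3$.
\end{lemma}

\begin{proof}
We may assume that the $w_j=u_j^2$ are smooth and positive. The sequence $u_j$ is bounded in $H^2$, and $|du_j|^2/u_j$ is bounded in $L^2$. Pass to a subsequence with weak limit $u$, so that $w=u^2\in\mathcal H$. The lower order terms of $\F$ converge. By Lions' lemma \cite{Li}, $w_j^3\rightharpoonup w^3+\sum\nu_i\delta_{x_i}$ as measures. The limit of the measures $e(w_j)$ dominates $e(w)$, because $|du_j|^2/u_j\to|du|^2/u$ almost everywhere on $\{u>0\}$.

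Thm.~B states that $\int_{\R^6}e(f)\geq\mu_*(\omega_6^{-1}\int f^3)^{1/3}$. Adding $\varepsilon\sqrt\beta$ to $\sqrt f$ and letting $\varepsilon\to0$ extends this to $f=\eta^4w_j$, where $\eta$ is a cutoff in normal coordinates at $x_i$. Let $j\to\infty$ and then shrink $\eta$. The errors vanish, since $u_j\to u$ in $H^1$, $u\in L^6$ and $du\in L^3$. So the limit of $e(w_j)$ has an atom of size at least $\mu_*(\nu_i/\omega_6)^{1/3}$ at $x_i$. Therefore
\begin{equation}\label{Lower}
 \mu\geq\F(w)+\lambda\mu_*,\qquad\lambda^3=1-\omega_6^{-1}\int w^3 .
\end{equation}
As $\mu<\mu_*$, we have $w\not\equiv0$. We must show $\lambda=0$.

Suppose $\lambda>0$. In the spirit of \cite{BN}, we attach a bubble to $w$ with a gain in energy. On $\R^6$, let $c>0$, and let $\eta$ be a cutoff equal to one on $B_1$ and supported in $B_2$. Put
\[
 f^\alpha=c+\lambda\,\eta\bigl(x/(R\sqrt\alpha)\bigr)\beta_\alpha .
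\]
For $x=\sqrt\alpha\,y$, we have $\beta_\alpha=4(\alpha+|y|^2)^{-2}$. In the variable $y$, the difference $e(f^\alpha)-e(\lambda\beta_\alpha)$ is uniformly $O(|y|^{-4})$ near $0$. Hence
\[
 \frac1\alpha\Bigl(\int e(f^\alpha)\,\dd x-\lambda\mu_*\Bigr)\longrightarrow\int\Bigl[e\bigl(c+4\lambda\,\eta(y/R)|y|^{-4}\bigr)-e\bigl(4\lambda|y|^{-4}\bigr)\Bigr]\dd y .
\]
For harmonic $f$, we have $e(f)=|df|^4/(8f^3)$, which decreases when a positive constant is added to $f$. So the integrand is negative on $B_R$, while the rest contributes at most $O(R^{-6})$. Fix $R$ so that the limit is negative.

Now let $x_0$ be a Lebesgue point of $u\in L^6$ and of $|\nabla^2u|^2+|du|^2+|du|^4/u^2$, with $u(x_0)=\sqrt c>0$. Put $\delta=4R\sqrt\alpha$, and replace $u$ by $u'=u+\zeta^4(\sqrt c-u)$, where $\zeta$ is a cutoff equal to one on $B_{\delta/2}(x_0)$ and supported in $B_\delta(x_0)$. Then
\[
 \int_{B_\delta}e(u'^2)\leq C\int_{B_\delta}\Bigl(|\nabla^2u|^2+\frac{|du|^4}{u^2}+\frac{|du|^2}{\delta^2}+\frac{|u-\sqrt c|^2+|u-\sqrt c|^4}{\delta^4}\Bigr)=o(\alpha).
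\]
Insert $f^\alpha$ in $B_{\delta/2}(x_0)$, using normal coordinates. The curvature of $g$ and the lower order terms cause errors $O(\alpha^2|\log\alpha|)$, and the volume is $\omega_6+O(\alpha^2)$. Thus $\mu\leq\F(w)+\lambda\mu_*-c'\alpha+o(\alpha)$ with $c'>0$, contradicting \eqref{Lower}.
\end{proof}

It remains to show that a minimizer is positive and smooth. The first variation of $\F$ in the direction $\dot w=\psi$ is
\begin{equation}\label{FirstVar}
\begin{aligned}
 \F'(\psi)={}&-\int\Bigl[\psi\bigl(\tfrac34\sigma^2+\tfrac12\sigma q+\tfrac18q^2\bigr)+\bigl(\sigma+\tfrac12q\bigr)\langle d\phi,d\psi\rangle+\bigl(\tfrac32\sigma+q\bigr)\Delta\psi\Bigr]\\
 &+\int\Bigl[\psi\bigl(V+\rho_g+\rho_g\phi-\mathcal R(d\phi,d\phi)\bigr)+2\mathcal R(d\phi,d\psi)\Bigr].
\end{aligned}
\end{equation}
This holds for $\phi,\psi\in H^2\cap L^\infty$, a subspace of $W^{1,4}$. We test it with the fundamental solution of $\Delta^2$, a device used by Maz'ya \cite{Ma} for the linear equation. For $y\in X$, let $r$ be a smooth truncation of the distance from $y$, with $|dr|\leq1$ and $r>0$ away from $y$. Put
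\[
 G=r^{-2},\qquad b=\langle d\phi,dr\rangle/r,\qquad\tau=\sigma-4b .
\]
Note that $b^2\leq qr^{-2}$.

\begin{lemma}\label{LemmaIdentity}
Let $\chi,h$ be smooth functions of $\phi$, let $\Xi'=\chi$ and $\Gamma=|\chi|+|\chi'|+|h|$. For smooth $\phi$,
\begin{equation}\label{Identity}
 \F'(\chi G)=24\pi^3\,\Xi(\phi(y))+\int G\,\I+O\Bigl(\int r^{-4}\bigl(|\Xi|+\Gamma(1+|\phi|)\bigr)+\Gamma Gq\Bigr),
\end{equation}
where
\begin{align*}
 \I={}&\bigl(\tfrac32\chi'-\tfrac34\chi\bigr)\tau^2+\bigl(\tfrac32\chi''-\tfrac12\chi\bigr)\tau q+\bigl(\chi''-\tfrac12\chi'-\tfrac18\chi\bigr)q^2+h\tau b\\
 &+\bigl(3\chi''-2\chi'-\chi+\tfrac12h'\bigr)qb+(6\chi'-4\chi)qr^{-2}-4\chi b^2 .
\end{align*}
\end{lemma}

\begin{proof}
We have $\langle d\phi,dG\rangle=-2bG$, $\Delta G=4r^{-4}+O(r^{-2})$ and $\Delta^2G=16\pi^3\delta_y+O(r^{-4})$. Insert $\psi=\chi G$ in \eqref{FirstVar}, and write the coefficient of $-\Delta G$ as
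\[
 \chi\bigl(\tfrac32\sigma+q\bigr)=-\tfrac32\Delta\,\Xi(\phi)+\bigl(\chi-\tfrac32\chi'\bigr)q .
\]
This gives \eqref{Identity} with $\I$ replaced by
\begin{align*}
 &\bigl(\tfrac32\chi'-\tfrac34\chi\bigr)\sigma^2+\bigl(\tfrac32\chi''-\tfrac12\chi\bigr)\sigma q+\bigl(\chi''-\tfrac12\chi'-\tfrac18\chi\bigr)q^2\\
 &\quad-(6\chi'-2\chi)\sigma b-(4\chi'-\chi)qb+(6\chi'-4\chi)qr^{-2}.
\end{align*}
The field $Z=r^{-3}\nabla r$ satisfies $\frac12(\operatorname{div}Z)g-\nabla Z=4r^{-4}dr^2+O(r^{-2})$. For any function $H$ of $\phi$, integrating $H\sigma\langle Z,\nabla\phi\rangle$ by parts therefore gives
\[
 \int G\bigl(H\tau b+\tfrac12H'qb\bigr)=O\Bigl(\int|H|Gq\Bigr).
\]
Add this with $H=h-6\chi'+4\chi$, and substitute $\sigma=\tau+4b$.
\end{proof}

After integration in $y$ against a smooth function $\xi\geq0$, the weight $G$ becomes smooth and all terms pass to the limit under bounded approximation in $H^2$. So the averaged identity holds for $\phi\in H^2\cap L^\infty$. We always use it in this form. Since $\xi$ is arbitrary, the resulting inequalities hold for almost every $y$.

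We need two choices of $\chi$ and $h$.

\emph{First choice.} For $\chi=-1$, $h=0$ and $\Xi=-\phi$,
\begin{equation}\label{Coercive}
 \I=\tfrac34\bigl(\tau+\tfrac13q\bigr)^2+\tfrac1{24}q^2+qb+4b^2+4qr^{-2}\geq c\,(\sigma^2+q^2+qr^{-2}),
\end{equation}
because $|qb|\leq\frac1{28}q^2+7b^2$.

\emph{Second choice.} For $S>0$, put $z=3(w/S)^{2/3}$ and
\[
 \chi=\sqrt z\,(z-1),\qquad\Xi=\sqrt z\,(z-3),\qquad h=\sqrt z\,\tilde h,\qquad\tilde h=\tfrac13(3-z)(1+z).
\]
Since $\frac{\dd}{\dd\phi}=\frac23z\frac{\dd}{\dd z}$, we get
\begin{gather*}
 \frac{\I}{\sqrt z}=\frac{3z+1}4\Bigl(\tau+\frac23q+\frac{2\tilde h}{3z+1}b\Bigr)^2+k_1q^2+k_2qb+k_3b^2+2(z+1)(qr^{-2}-b^2),\\
 k_1=\frac{3z+5}{72},\qquad k_2=\frac{(3-z)(5+z)}{18},\qquad k_3=6-2z-\frac{\tilde h^2}{3z+1}.
\end{gather*}
For $0\leq z\leq3$, we have $(3-z)(1+z)^2\leq3(3z+1)$ and $(3-z)(5+z)^2\leq15(3z+5)$. These give $k_3\geq\frac53(3-z)$ and $k_2^2\leq2k_1k_3$. Hence
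\begin{equation}\label{Second}
 \I\geq c\sqrt z\,q^2\quad(z\leq3),\qquad\I\geq c\,(\sigma^2+q^2+qr^{-2})\quad(\tfrac12\leq z\leq2).
\end{equation}
The second bound is stable under small changes of $\chi$. We add to $\chi$ a fixed small non-negative bump function of $z$, supported in $(\frac32,2)$, and we add its primitive vanishing near $z=0$ to $\Xi$. Then \eqref{Second} still holds, $\chi$ has the sign of $z-1$, and $|\Xi|+\Gamma\leq C\sqrt z$ for $z\leq3$. Moreover, $\Xi$ now has a positive maximum on $0\leq z\leq3$, attained only at $z=3$.

\begin{proof}[Proof of Thm.~C]
\emph{Step 1: an obstacle problem.} Let $\nu(w)=(\omega_6^{-1}\int w^3)^{1/3}$. Minimize $\F(w/\nu)+(\log\nu)^2$ over all $\phi\in H^2$ with $j^{-1}\leq w\leq j$. A minimizer exists by the direct method, as $\frac34\sigma^2+\sigma q+\frac38q^2$ is a positive definite form in $(\sigma,q)$. The minima decrease to $\mu$, so $\nu\to1$. The normalized minimizers $w_j$ thus form a minimizing sequence, which is precompact in $L^3$ by Lemma~\ref{LemmaCompact}. They satisfy
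\begin{equation}\label{VI}
 \F'(\psi)\geq\Lambda_j\int w_j^2\psi,\qquad|\Lambda_j|\leq C,
\end{equation}
whenever $w_j+t\psi$ stays between the rescaled obstacles for small $t>0$. We drop the index $j$.

\emph{Step 2: an upper bound.} Suppose that $S=\operatorname{ess\,sup}w\to\infty$ along a subsequence. Use the second choice with this $S$. The variation $-\chi G$ is allowed, since $\chi>0$ near $w=S$ and $\chi<0$ near the lower obstacle. In \eqref{Identity}, we absorb $\Gamma Gq$ by \eqref{Second} and use $w^{1/3}(1+|\phi|)\leq C(1+\sqrt w)$. This gives
\[
 \Xi(\phi(y))\leq CS^{-1/3}\int r^{-4}(1+\sqrt w)+C\int w^2(w/S)^{1/3}G .
\]
The first integral is bounded, by H\"older's inequality. We split the second into three regions. The region $r<\delta S^{-1/2}$ contributes $O(\delta^4)$. The region $w\leq M$ contributes $O(M^{7/3}S^{-1/3})$. The rest contributes at most
\[
 S^{-1/3}\|w\|_{L^3(\{w>M\})}^{7/3}\|G\|_{L^{9/2}(\{r>\delta S^{-1/2}\})}\leq C\delta^{-2/3}\|w\|_{L^3(\{w>M\})}^{7/3}.
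\]
By precompactness, this is uniformly small for large $M$. Hence $\Xi(\phi(y))\leq o(1)$ almost everywhere, which contradicts $\Xi>0$ at $z=3$. So $w\leq C$ uniformly in $j$.

\emph{Step 3: a lower bound.} For large $j$, every non-negative $\psi$ is now allowed in \eqref{VI}. Taking $\psi=1$ and using $\rho_g\phi\leq C$ gives $\int(\sigma^2+q^2)\leq C$. The volume constraint and Step~2 imply that $\phi$ is uniformly bounded on a set of uniformly positive measure. As $X$ is connected, $\phi$ is bounded in $W^{1,4}\subset L^{12}$, and so $\int r^{-4}|\phi|\leq C$. The first choice in \eqref{Identity} now gives
\begin{equation}\label{Weighted}
 \phi(y)\geq-C,\qquad\int G\,(\sigma^2+q^2+qr^{-2})\leq C .
\end{equation}
By Fatou's lemma, the second bound holds for every $y$.

Thus all $w_j$ lie between fixed positive constants, and the minima in Step~1 equal $\mu$ for large $j$. For such $j$, the function $w=w_j$ is a minimizer that does not touch the obstacles. It satisfies $\F'(\psi)=\Lambda\int w^2\psi$ for all $\psi\in H^2\cap L^\infty$.

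\emph{Step 4: continuity.} Fix $x_0$, and consider balls centred there. Let $\Omega=B_{2\delta}\setminus B_\delta$, let $\bar\phi$ be the mean of $\phi$ on $\Omega$, and put
\[
 \Phi(\delta)=\int_{B_\delta}r^{-2}(\sigma^2+q^2+qr^{-2}),\qquad\mathcal E=\Phi(2\delta)-\Phi(\delta),
\]
with $r$ measured from $x_0$. By \eqref{Weighted}, $\mathcal E\to0$ as $\delta\to0$.

Let $\eta$ be a cutoff equal to one on $B_\delta$ and supported in $B_{2\delta}$. For $y\in B_{\delta/2}$, repeat the proof of Lemma~\ref{LemmaIdentity} with $\eta G$ and $\Xi-\Xi(\bar\phi)$ in place of $G$ and $\Xi$. The old error terms are $O(\delta^2)$ by \eqref{Weighted}. The new terms are supported in $\Omega$. They are $O(\mathcal E)$, apart from a term bounded by $C\delta^{-6}\int_\Omega|\Xi(\phi)-\Xi(\bar\phi)|$, to which we apply Poincar\'e's inequality. For almost every $y\in B_{\delta/2}$, we obtain
\begin{equation}\label{Local}
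 24\pi^3\bigl(\Xi(\phi(y))-\Xi(\bar\phi)\bigr)+\int\eta G\,\I\leq C\bigl(|\chi(\bar\phi)|\,\mathcal E^{1/2}+\mathcal E+\delta^2\bigr).
\end{equation}
The first choice gives $\bar\phi-\operatorname{ess\,inf}_{B_{\delta/2}}\phi\leq o(1)$. Next, use the second choice with $S=\operatorname{ess\,sup}_{B_{2\delta}}w$. The essential suprema over $B_{\delta/2}$ and $B_{2\delta}$ have the same limit, so $\Xi(\bar\phi)\geq\Xi(\log S)-o(1)$. As the maximum of $\Xi$ is strict, $\bar\phi\geq\log S-o(1)$. So the oscillation of $\phi$ on $B_{\delta/2}$ tends to zero, and $\phi$ is continuous.

\emph{Step 5: smoothness.} Use the second choice once more, with $S$ such that $z=1$ at $\bar\phi$. Then $\chi(\bar\phi)=0$ and $\Xi(\phi)\geq\Xi(\bar\phi)$. For small $\delta$, we have $\frac12\leq z\leq2$ on $B_{2\delta}$, uniformly in $x_0$. Letting $y\to x_0$ in \eqref{Local} and using \eqref{Second} gives
\[
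 \Phi(\delta)\leq C\bigl(\Phi(2\delta)-\Phi(\delta)\bigr)+C\delta^2 .
\]
By hole filling, $\Phi(\delta)\leq C\delta^\kappa$ for some $\kappa\in(0,1)$, uniformly in $x_0$.

Put $\lambda=4-\kappa$, and let $\mathcal M^t$ be the Morrey space defined by $\int_{B_\delta}|f|^t\leq C\delta^{6-\lambda}$ for all balls. We have shown that $U=1+|\sigma|+q\in\mathcal M^2$. By \eqref{FirstVar},
\[
 \Delta\bigl(\tfrac32\sigma+q\bigr)=\operatorname{div}F_1+F_0,\qquad|F_1|\leq CU^{3/2},\quad|F_0|\leq CU^2 .
\]
In terms of the Riesz potentials $I_a$, we have $|d\phi|\leq CI_1U$ and therefore
\[
 U\leq C\bigl(1+(I_1U)^2+I_1(U^{3/2})+I_2(U^2)\bigr).
\]
By Adams' theorem \cite{Ad}, $I_a$ maps $\mathcal M^t$ to $\mathcal M^{t'}$ whenever $t,t'\geq1$ and $1/t'>1/t-a/\lambda$. So $U\in\mathcal M^t$ with $t\geq2$ implies $U\in\mathcal M^{t'}$ whenever $\frac1{t'}>\frac1t-\frac12(\frac2\lambda-\frac12)$. Since $\lambda<4$, iteration gives $U\in L^t$ for all $t<\infty$. Then $\phi\in W^{2,t}$ and $\frac32\sigma+q\in W^{1,t}$, so $\phi\in W^{3,t}$. The usual bootstrap shows that $\phi$ is smooth. The remaining assertions follow from Section~2 and Thm.~A.
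\end{proof}

\section{Conformal Classes without Minimizers}

Let $k=2$ and $m\geq4$, so that $b_m>0$. We first construct metrics with large mass and fixed local geometry.

\begin{lemma}\label{LemmaFamily}
There are a metric $h$ on $S^{n-1}$ and $\ell_*>0$ such that the metric $g=\dd t^2+h$ on $X_\ell=\R/\ell\mathbb Z\times S^{n-1}$ has the following properties. Its Weyl tensor vanishes nowhere, and $\ker L_g=0$ for $\ell<\ell_*$. As $\ell\uparrow\ell_*$, we have $\n_g\geq-C$ and $\n_g\to+\infty$ almost everywhere.
\end{lemma}

\begin{proof}
Scale the factors of $\mathbb H^2\times\mathbb H^{n-2}$ so that $\mathrm{Ric}=-(n-1)$. By the factorization on Einstein manifolds \cite{Go},
\[
 L=\prod_{j=1}^m\Bigl(\Delta-\bigl(\tfrac n2+j-1\bigr)\bigl(\tfrac n2-j\bigr)\Bigr).
\]
The spectrum of $\Delta$ is $[\frac{(n-1)(n-2)}4,\infty)$. Its interior contains the largest root $\frac{n(n-2)}4$, which is simple. So the quadratic form of $L$ is negative on some compactly supported function. This property is conformally invariant. The half-plane model shows that our metric is conformal to a product $\dd t^2+h_0$ on $\R\times\R^{n-1}$. Extending a compact piece of $h_0$ to $S^{n-1}$, we get a metric $h$ for which $L$ is not non-negative on $\R\times S^{n-1}$. This is an open condition on $h$.

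The Weyl tensor of $\dd t^2+h$ vanishes exactly where $h$ has pointwise constant sectional curvature. That condition has codimension greater than $n-1$ in the space of jets. By transversality and approximation, we may assume that $W$ vanishes nowhere and that $h$ is real analytic.

Define $L(\tau)$ on $S^{n-1}$ by $L(e^{i\tau t}f)=e^{i\tau t}L(\tau)f$. For the round metric, the cylinder is conformal to $\R^n\setminus0$, and $L(0)$ has the positive eigenvalues $\prod_{j=1}^m(l+2j)(l+n-2-2j)$, $l\geq0$. By the analytic Fredholm theorem, a small move of $h$ along the segment to the round metric makes $L(0)$ invertible.

The operators $L(\pm\tau)$ are isospectral. They are positive for large $\tau$ and have a negative eigenvalue for some $\tau>0$. Let $\tau_*>0$ be the largest $\tau$ for which $L(\tau)$ is not positive, and put $\ell_*=2\pi/\tau_*$. For $\ell<\ell_*$, all non-zero Fourier modes are positive, so $\ker L_g=0$. As $\ell\uparrow\ell_*$, finitely many eigenvalues $\lambda_i$ tend to zero, all from above. Adding their spectral projection to $L_g$ gives a continuous family of invertible operators, whose masses stay bounded. Hence
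\[
 \n_g=\sum\lambda_i^{-1}\psi_i^2+O(1),
\]
with normalized eigenfunctions $\psi_i$. The sum $\sum\psi_i^2$ converges to a non-zero real analytic function, which is positive almost everywhere.
\end{proof}

We use the inequality of Li and Ricciardi \cite{LR}: on a closed manifold of dimension $n\geq6$, with Yamabe operator $Y_g$ and $2^*$, $\mathcal S$ as in Section~4, there is $C$ such that
\begin{equation}\label{LR}
 \mathcal S\|v\|_{2^*}^2\leq\int vY_gv+C\|v\|_{2n/(n+2)}^2\qquad(v\in H^1).
\end{equation}
Small balls in $X_\ell$ are isometric to balls in $X_{\ell_*}$. So for $v$ supported in such a ball, $C$ is independent of $\ell$.

\begin{proof}[Proof of Thm.~D]
By Thms.~A and B, $-\infty<\mu<\mu_*$ on $X_\ell$. Suppose that smooth minimizers $w$ of volume $\omega_n$ exist along a sequence $\ell\uparrow\ell_*$. Constants below are independent of $\ell$. We write $\J,\Sch,\hat\Delta$ for quantities belonging to $g_w$, and we put $v=w^{(m+1)/2m}$, so that $g_w=v^{4/(n-2)}g$.

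\emph{Step 1: concentration.} By \eqref{Four}, $\int\max(\n_g,0)\,w$ is bounded. So $w\to0$ in measure, and $\int(w+|w\log w|)\to0$ because $w$ is bounded in $L^p$. Then \eqref{Four} and $|\Sch|^2\geq\J^2/n$ give $\limsup\int\J^2\dd V_{g_w}\leq\frac{n^2}4\omega_n$. Since $\int vY_gv=(m+1)\int\J\,\dd V_{g_w}$ and $\|v\|_2\to0$, the functions $v$ are asymptotically extremal for the Sobolev constant $\mathcal S$. By concentration-compactness \cite{Li}, there are centres and scales $\alpha\to0$ such that $v$ differs from a standard bubble of scale $\alpha$ by $o(1)$ in $L^{2^*}$. In particular, for balls about these centres,
\begin{equation}\label{Gain}
 \int_{B_\alpha}w\log_+w\geq c\,\alpha^4\log(1/\alpha).
\end{equation}

\emph{Step 2: a maximum principle.} Put $\theta=w^{-1/2m}$ and $C_0=(a_m+b_m)/m$. By \eqref{VarC}, the Euler--Lagrange equation is
\begin{equation}\label{EL}
 C_0\hat\Delta\J+a_m\J^2+b_m|\Sch|^2+\bigl(\n_g+\rho_g(1+\log w)\bigr)\theta^4=\Lambda,
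\end{equation}
where $\Lambda\omega_n=\mu+\int\rho_gw\leq C$. By \eqref{Gamma} and \eqref{RoundValue}, $a_m+b_m/n>2C_0$. Choose $a\in(2,m+1)$ with $aC_0<a_m+b_m/n$. The Yamabe equation for $g=\theta^2g_w$ reads
\[
 \hat\Delta\theta^{m+1}=(m+1)\,\theta^{m+1}(\J_g\theta^2-\J).
\]
By concavity, $\hat\Delta\theta^a\geq a\theta^a(\J_g\theta^2-\J)$. At a positive maximum of $\J/(1+\theta^a)$, we therefore have $\hat\Delta\J\geq-a\J(\J+C\theta^2)$. There, \eqref{EL} gives
\[
 \J^2\leq C\bigl(1+\J\theta^2+\theta^4(1+\log_+\theta)\bigr).
\]
Since $a>2$, it follows that $\J\leq C(1+\theta^a)$ everywhere. With $\nu=\frac{n+2}{n-2}$, the equation $Y_gv=(m+1)\J v^\nu$ now implies
\begin{equation}\label{Sub}
 (\Delta_g+1)v\leq C(1+v^\nu).
\end{equation}

\emph{Step 3: the neck.} Choose $N$ with $2^{-N}\asymp\alpha$. Divide $X_\ell$ into dyadic annuli $\Omega_i$ of radius comparable to $2^{-i}$, $0\leq i\leq N$, where $\Omega_0$ is the exterior region and $\Omega_N$ the inner ball. Put $s_i=\|v\|_{L^{2^*}(\Omega_i)}$ and $\vartheta=2^{-(m+1)}$. Apply Green's formula to \eqref{Sub}, using the Hardy--Littlewood--Sobolev inequality for $|i-j|\leq1$ and H\"older's inequality otherwise. This gives
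\[
 s_i\leq C\vartheta^i+C\sum_j\vartheta^{|i-j|}s_j^\nu .
\]
By Step~1, for each $\delta>0$ there is $R$ such that eventually $s_j\leq\delta$ for $j\leq N-R$. Fix $\vartheta_1>\vartheta$ with $\vartheta_1^\nu<\vartheta$, and let $M=\max_is_i/(\vartheta_1^i+\vartheta_1^{N-i})$. Then $M\leq C_R+C\delta^{\nu-1}M$, so $M$ is bounded. Inserting this bound again gives $s_i\leq C(\vartheta^i+\vartheta^{N-i})$. For $\Omega=B_{8\sqrt\alpha}\setminus B_{\sqrt\alpha}$, we conclude that
\begin{equation}\label{Neck}
 \int_\Omega(1+w^p)\leq C\alpha^{n/2}=C\alpha^{m+2}.
\end{equation}

Let $\eta$ be a cutoff supported in $\Omega$ and equal to one on $\Omega'=B_{4\sqrt\alpha}\setminus B_{2\sqrt\alpha}$. Measuring the tensor $\Sch$ with $g$ and testing \eqref{EL} with $\eta^4$, we get
\[
 \int\eta^4w|\Sch|_g^2\leq C\int w|\Sch|_g\bigl(\alpha^{-1}\eta^2+\alpha^{-1/2}\eta^3|d\varphi|\bigr)+C\alpha^{m+2},
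\]
where $\varphi=\phi/2m$. By \eqref{Schouten},
\[
 \operatorname{div}\bigl(w|d\varphi|^2\nabla\varphi\bigr)=w\bigl(m|d\varphi|^4+O\bigl((1+|\Sch|_g)|d\varphi|^2\bigr)\bigr).
\]
Hence $\int\eta^4w|d\varphi|^4\leq C\int\eta^4w|\Sch|_g^2+C\alpha^{-2}\int_\Omega w$. Combining the two estimates with Young's inequality and \eqref{Neck}, we obtain
\begin{equation}\label{Cost}
 \int_{\Omega'}w\bigl(|\Sch|_g^2+|d\varphi|^4+\alpha^{-2}\bigr)\leq C\alpha^m .
\end{equation}

\emph{Step 4: cutting the neck.} Choose cutoffs with $\eta_1+\eta_2=1$ such that $\eta_1=1$ on $B_{2\sqrt\alpha}$ and $\eta_1=0$ outside $B_{4\sqrt\alpha}$. Put $w_i=\eta_i^4w$ and $\mathsf v_i=\omega_n^{-1}\int w_i^p$, and define $T_g(w_i)$ by \eqref{Four}, integrating over $\{w_i>0\}$. By \eqref{Schouten}, the integrand of $\mathcal C(g_{w_i})$ on $\Omega'$ is bounded by a multiple of the integrand in \eqref{Cost}. Using also $w_1+w_2\leq w$, $\n_g\geq-C$ and \eqref{Neck}, we find
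\[
 T_g(w_1)+T_g(w_2)\leq\mu+C\alpha^m,\qquad\mathsf v_1+\mathsf v_2\geq1-C\alpha^{m+2},\qquad\mathsf v_1\to1 .
\]
Applying \eqref{Split} to $(\eta_2+\varepsilon)^4w$ and letting $\varepsilon\to0$ gives $\mu\leq T_g(w_2)+\mu_*(1-\mathsf v_2)^{1/p}$. Therefore
\[
 T_g(w_1)\leq\mu_*\mathsf v_1^{1/p}+C\alpha^m .
\]
On the other hand, apply \eqref{LR} to $v_1=w_1^{(m+1)/2m}$. H\"older's inequality gives $\|v_1\|_{2n/(n+2)}^2\leq C\int w_1$. With Cauchy--Schwarz and $|\Sch|^2\geq\J^2/n$, we obtain $\mathcal C(g_{w_1})\geq\mu_*\mathsf v_1^{1/p}-C\int w_1$. Since $\rho_g\geq c>0$ and $w_1$ is supported in $B_{4\sqrt\alpha}$, \eqref{Gain} yields
\[
 T_g(w_1)\geq\mu_*\mathsf v_1^{1/p}+\int w_1(\rho_g\log w_1-C)\geq\mu_*\mathsf v_1^{1/p}+c\,\alpha^4\log(1/\alpha)-C\alpha^{m+2}.
\]
Thus $\alpha^4\log(1/\alpha)\leq C\alpha^m$, which is impossible for $m\geq4$ and $\alpha\to0$. So $X_\ell$ has no smooth minimizer when $\ell<\ell_*$ is close to $\ell_*$.
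\end{proof}

\end{document}
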